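# Eliciting Several Statistics without Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forecaster reports several statistics of a distribution, each of which could be elicited alone. Frongillo and Kash (2015) conjectured that a consistent score must treat the reports separately unless the statistics are, up to a link function, ratios of expectations with a common denominator. We prove the conjecture for analytic statistics and continuous scores, and show that it fails if either hypothesis is dropped. For statistics that are merely continuous we find the correct replacement: a nonseparable Lipschitz score exists if and only if some group of statistics has the ratio form on an open set of distributions. The proof shows that coupling two reports forces a certain retraction to preserve collinearity, and then applies the Fundamental Theorem of Projective Geometry.

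## 1. Introduction

Forecasts seldom consist of one number. A risk manager reports several expectiles of a loss, and a classifier is summarized by several error rates. If each number can be elicited by some score, the sum of those scores elicits the whole list. But a sum cannot make the cost of one error depend on another. A designer who cares about errors occurring together needs a score that couples the reports.

For a vector of means such scores are plentiful, since every convex function of the vector yields one (Savage, 1971; Abernethy and Frongillo, 2012). The same is true of any vector of the form

$$
p\longmapsto \ell\left(\frac{a_1\cdot p}{b\cdot p},\dots,\frac{a_m\cdot p}{b\cdot p}\right),\tag{1}
$$

where $a\cdot p$ is the expectation of $a$ under $p$ and the *link* $\ell$ is invertible. Frongillo and Kash (2015) conjectured that, among vectors of elicitable statistics, no others admit nonseparable scores. To our knowledge the conjecture has remained open.

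We settle it for nonredundant vectors. Our first main result identifies exactly which reports a Lipschitz score can couple, assuming no smoothness of the statistics. The condition is that a group of statistics have the form (1) on *some open set* of distributions. Our second main result shows that, for analytic statistics, the form (1) holds globally and every continuous score is a sum over such groups. This is the conjecture. Two examples show that it is false without these hypotheses. One is as ordinary as a pair of expectiles on four outcomes.

Part of the proof resembles an argument of Noor and Yang (2026), who study belief updating. They translate a sure-thing axiom into the statement that a many-to-one map preserves collinearity, and then obtain a linear-fractional formula from a local form of the Fundamental Theorem of Projective Geometry. Our proof of Theorem 3 has two similar steps. Here collinearity is not supplied by an axiom, and most of the work lies in extracting it from a single nonseparable score.

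Section 2 sets up the problem and Section 3 states the characterizations. Section 4 explains the geometry behind them, and Section 5 gives the counterexamples. The proofs are in the appendices.

*Related Literature.* Osband (1985) observed that elicitable statistics have convex level sets, and introduced the first-order method that we use. Lambert, Pennock and Shoham (2008) and Steinwart, Pasin, Williamson and Zhang (2014) describe the scores for one continuous statistic. Frongillo and Kash (2015) describe those for vectors of the form (1). Our second theorem reduces the general analytic case to these two.

The closest result is due to Fissler and Ziegel (2016, Section 4). They derive separability of twice continuously differentiable scores from a richness condition on the class of distributions. In the language of Section 4, that condition rules out alignment at every report. Equation (4) below is a weak form of their comparison of mixed partial derivatives. We determine what happens when their condition fails, and thereby obtain a condition that is both necessary and sufficient, under weaker smoothness assumptions. Our Theorem 3 resembles classical results, going back to Terracini, on projective curves whose tangent lines are linearly dependent.

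## 2. Scores and Separability

### 2.1. Primitives

Let $\Omega$ be a finite set of outcomes. Let $P$ be a nonempty convex set of full-support distributions that is open in the simplex. Corollary 1 treats general outcome spaces. The designer wishes to learn

$$\Gamma=(\Gamma_1,\dots,\Gamma_k):P\to\mathbb R^k.$$

Write $K=\{1,\dots,k\}$ and $R=\Gamma(P)$. For $J\subseteq K$, the subvectors indexed by $J$ are $\Gamma_J$ and $r_J$. A *box* is a product of nonempty open intervals.

A *score* $S:R\to\mathbb R^\Omega$ assigns a penalty to each report and outcome. It is *consistent* if

$$S(\Gamma(p))\cdot p\le S(r)\cdot p\qquad\text{for all }p\in P,\ r\in R,$$

and *strictly consistent* if equality requires $r=\Gamma(p)$. It is *regular* if $S\circ\Gamma$ is locally Lipschitz. This holds, for instance, when $S$ and $\Gamma$ are continuously differentiable.

A score is *separable over* a partition $\mathcal I$ of $K$ if $S(r)=\sum_{I\in\mathcal I}S_I(r_I)$ for some functions $S_I$. It is *separable* if this holds for the partition into singletons.

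### 2.2. Assumptions

We maintain three assumptions on $\Gamma$.

**Axiom 1 (Betweenness).** *Each $\Gamma_j$ has convex level sets.*

**Axiom 2 (Responsiveness).** *Each $\Gamma_j$ is continuous and is not constant on any nonempty open set.*

Axiom 1 is necessary for $\Gamma_j$ to have a strictly consistent score of its own, and under Axiom 2 it is sufficient. The level sets are then hyperplane sections. For each $t\in\Gamma_j(P)$ there is a unit *identification vector* $V_j(t)\in\mathbb R^\Omega$ with

$$
\operatorname{sign}\,V_j(t)\cdot p=\operatorname{sign}\,(\Gamma_j(p)-t).\tag{2}
$$

**Axiom 3 (Nonredundancy).** *For every $r\in R$, the vectors $V_1(r_1),\dots,V_k(r_k)$ are linearly independent.*

Axiom 3 lets each statistic move while the others stay fixed. In particular, $R$ is open.

### 2.3. Ratios of Expectations

**Definition 1.** Let $O\subseteq P$ be nonempty, open and convex. A nonempty set $J\subseteq K$ is *projective on $O$* if $\Gamma_J$ has the form (1) on $O$, with $m=|J|$, $b\cdot p>0$, and $\ell$ a homeomorphism. It is *locally projective* if it is projective on some such $O$.

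The link need not act coordinate by coordinate. The definition can be checked by linear algebra. Put

$$W_J(O)=\operatorname{span}\{V_j(t): j\in J,\ t\in\Gamma_j(O)\}.$$

**Proposition 1.** *We always have $\dim W_J(O)\ge |J|+1$. Equality holds if and only if $J$ is projective on $O$.*

One can always append an unrelated statistic to a vector of means. The conjecture must therefore be read group by group: *every consistent score is separable over a partition whose cells are singletons or are projective on $P$.*

## 3. Which Reports Can Be Coupled

### 3.1. Characterization

**Theorem 1.** *For any partition $\mathcal I$ of $K$, the following are equivalent:*

*(a) every regular consistent score is separable over $\mathcal I$;*

*(b) every locally projective set is contained in a cell of $\mathcal I$.*

*If (b) holds, each summand $S_I$ is consistent for $\Gamma_I$. If (b) fails, some regular strictly consistent score is not separable over $\mathcal I$.*

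Thus a nonseparable regular consistent score exists exactly when some set of two or more statistics is locally projective.

Call $\Gamma$ *analytic* if each $\Gamma_j$ is real-analytic with nowhere vanishing derivative.

**Theorem 2.** *Suppose $\Gamma$ is analytic. Then every locally projective set is projective on $P$, and the maximal such sets are disjoint. Let $\mathcal I^*$ consist of these sets and the remaining singletons. Every continuous consistent score is a sum of consistent scores for the cells of $\mathcal I^*$. No finer partition has this property.*

The result carries over to a convex class $\mathcal P$ of distributions on an arbitrary outcome space. Suppose $\Gamma_j(F)$ is the unique zero of $t\mapsto V_j(t,F)=\mathbb E_F\,v_j(t,Y)$ on an open interval. Suppose this function is real-analytic, with negative derivative at its zero. Finally, as in Fissler and Ziegel (2016), suppose that for every report $r$ the origin is interior to $\{(V_j(r_j,F))_{j\in K}:F\in\mathcal P\}$. Let $W_J$ be the span of the functionals $V_j(t,\cdot)$ with $j\in J$.

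**Corollary 1.** *The maximal sets $J$ with $\dim W_J=|J|+1$ are disjoint. For each of them, $\Gamma_J$ is a one-to-one function of ratios of expectations with a common denominator. If an expected score $S(r,F)$ is consistent and continuous in $r$, then on every box of reports $S(\cdot,F)$ is separable over these sets and the remaining singletons.*

### 3.2. Examples

Let $\Omega=\{TP,FP,FN,TN\}$ be the cells of a confusion table, and let $P$ contain all full-support distributions.

*Example 1: Precision and recall.* These are $p_{TP}/(p_{TP}+p_{FP})$ and $p_{TP}/(p_{TP}+p_{FN})$. Their denominators differ, but their identification vectors span only three dimensions. The pair is projective, so a score can couple the two reports.

*Example 2: Recall and specificity.* Specificity is $p_{TN}/(p_{TN}+p_{FP})$. The identification vectors now span four dimensions, so every continuous consistent score is separable. If the prevalence $p_{TP}+p_{FN}$ is reported as well, the three statistics form one projective set.

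## 4. Projective Geometry of Joint Scoring

### 4.1. Geometric Content of Nonseparability

After a change of scale in each report, $V_j$ and $\Gamma_j$ are locally Lipschitz. Wherever $V_j$ is differentiable at $r_j=\Gamma_j(p)$, the derivative of $\Gamma_j$ in direction $e$ is

$$
D\Gamma_j(p)e=\frac{V_j(r_j)\cdot e}{w_j(p)},\qquad w_j(p):=-V_j'(r_j)\cdot p>0.
$$

So $1/w_j(p)$ measures how sensitive statistic $j$ is at $p$. Osband's first-order condition for a consistent score reads

$$
\partial_iS(r)=\sum_{j\in K}h_{ij}(r)\,V_j(r_j).\tag{3}
$$

The score is separable if the off-diagonal coefficients vanish. Symmetry of second derivatives gives

$$
h_{il}(r)\,w_l(p)=h_{li}(r)\,w_i(p)\qquad\text{whenever }\Gamma(p)=r.\tag{4}
$$

**Definition 2.** Distinct statistics $i$ and $l$ are *aligned* at $r$ if $V_i'(r_i)$ and $V_l'(r_l)$ exist and $w_i(p)/w_l(p)$ is the same for all $p$ with $\Gamma(p)=r$.

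By (4), a score can couple two reports only where they are aligned.

### 4.2. From Alignment to Collinearity

Hold the other statistics fixed and choose a plane $T$ that crosses each nearby level set of $(\Gamma_i,\Gamma_l)$ once. Let $f(p)$ be the point of $T$ that generates the same report as $p$.

Under alignment, the direction in which the report moves when $p$ is mixed with a given distribution depends on $p$ only through its report. We deduce that $f$ maps segments onto segments. This is the counterpart of the collinearity property in Noor and Yang (2026). The Fundamental Theorem then makes $f$ linear-fractional. A theorem of Rado identifies which of the statistics held fixed must join $i$ and $l$.

**Theorem 3.** *If $i$ and $l$ are aligned at almost every report in some box, then some locally projective set contains both.*

### 4.3. From Positive Measure to a Box

For a continuously differentiable score, $\{h_{il}\ne0\}$ is open and Theorem 3 applies at once. For a Lipschitz score this set is only measurable. We close the gap by observing that the integral of $h_{il}$ over any measurable set of values of $r_i$ is continuous in the other reports.

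## 5. Limits of the Conjecture

### 5.1. Statistics That Are Not Analytic

Let the outcomes be real numbers $y_1<\dots<y_n$, and let $P$ contain all full-support distributions. The $\tau$-expectile, for $\tau\in(0,1)$, is the $t$ at which $\tau(Y-t)_+-(1-\tau)(t-Y)_+$ has mean zero (Newey and Powell, 1987).

**Proposition 2.** *If $n\ge4$, two expectiles at distinct levels satisfy Axioms 1–3 and are not projective on $P$. Yet they have a regular strictly consistent score that is not separable.*

The local condition in Theorem 1 therefore cannot be replaced by a global one.

### 5.2. Scores That Are Not Continuous

Let $P$ contain all full-support distributions on $\{1,2,3,4\}$. For $j=1,2$, let $\Gamma_j(p)$ be the positive root of $p_4t^2+p_3t=p_j$.

**Proposition 3.** *This pair is analytic, satisfies Axioms 1–3, and is not locally projective. Yet it has a strictly consistent score that is not separable.*

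Some continuity of the score is thus needed in both theorems. Our results do not cover the intermediate case in which the statistics are not analytic and the score is continuous but not regular.

## Appendix A: Two Known Theorems

The version of the Fundamental Theorem used by Noor and Yang (2026) requires an image that is not contained in a plane. Our image is planar, so we use the following version, which asks more of the map. An early local form is due to Lenz (1958).

**Theorem A (Páles, 2012).** *Let $X,Y$ be real vector spaces and let $C\subseteq X$ be convex. Suppose $f:C\to Y$ maps every open segment $(x,y)$ onto $(f(x),f(y))$, read as a point when $f(x)=f(y)$. If $f(C)$ is not contained in a line, then $f=n/d$ for affine maps $n:X\to Y$ and $d:X\to\mathbb R$, with $d>0$ on $C$.*

**Theorem B (Rado, 1942; Perfect, 1969).** *Let $A_1,\dots,A_m$ be nonempty subsets of a finite-dimensional vector space. Then*

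$$
\max_{a_j\in A_j}\dim\operatorname{span}\{a_1,\dots,a_m\}=\min_{N\subseteq\{1,\dots,m\}}\Bigl(\dim\operatorname{span}\bigcup_{j\in N}A_j+m-|N|\Bigr).
$$

## Appendix B: Proofs of the Main Results

### B.1. Identification Vectors

**Lemma 1.** *Each $\Gamma_j(P)$ is an open interval, and vectors satisfying (2) exist. After a continuous strictly increasing change of scale, $V_j$ is parametrized by arc length, and each $p$ has a neighborhood on which, for some $c>0$,*

$$
|V_j(\Gamma_j(q'))\cdot q|\ge c\,|\Gamma_j(q)-\Gamma_j(q')|.\tag{5}
$$

*If $\Gamma$ is analytic, it remains so, and $V_j$ is real-analytic.*

*Proof.* A continuous function with convex level sets is monotone on segments. Hence $\{\Gamma_j<t\}$ and $\{\Gamma_j>t\}$ are convex. A level set is convex with empty interior, so each of its points lies on a line that meets it nowhere else. On that line $\Gamma_j$ takes values on both sides of $t$. Thus $\Gamma_j(P)$ is open, and the level set lies in the closure of both convex sets. A hyperplane separating them gives (2).

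Fix $p$ and a direction $u$ along which $\Gamma_j$ strictly increases. Label the level of $p+\theta u$ by $\theta$. Let $\tilde V(\theta)$ be the multiple of its identification vector with $\tilde V(\theta)\cdot u=1$. For $q$ in a small ball around $p$ and small $\theta$, the line $q+\mathbb Ru$ meets level $\theta$ inside $P$, at $q-(\tilde V(\theta)\cdot q)u$.

For $\theta<\theta'$, the vector $a=\tilde V(\theta)-\tilde V(\theta')$ therefore satisfies $a\cdot q>0$ on the ball, and $a\cdot p=\theta'-\theta$. It follows that $a\cdot q<2(\theta'-\theta)$ on the ball, and $a\cdot q\ge(\theta'-\theta)/2$ on the ball of half the radius. The first bound makes $\tilde V$ Lipschitz. The second gives (5) in the scale $\theta$.

So $\theta\mapsto\tilde V(\theta)/\|\tilde V(\theta)\|$ is locally bi-Lipschitz, and we may take its arc length as the new scale. In the analytic case, $V_j$ is obtained by normalizing the derivative of $\Gamma_j$ along $p+\theta u$. It is an analytic curve with nonzero speed, so the change of scale is analytic. ∎

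We use this scale from now on. It does not affect consistency, regularity, separability or projectivity. By (5), $\Gamma_j$ is locally Lipschitz and $w_j$ is locally bounded away from zero. Differentiating $V_j(\Gamma_j(p))\cdot p=0$ gives the formula for $D\Gamma_j$ in Section 4.1.

We also need local frames. Fix $p^0\in P$ and let $r^0=\Gamma(p^0)$. By Axiom 3, on a small box around $r^0$ there are Lipschitz maps $u_i(r)\in\mathbb R^\Omega$, with coordinates summing to zero, such that $V_j(r_j)\cdot u_i(r)=\delta_{ij}$. For $q\in\mathbb R^\Omega$ put

$$
q[r]=q-\sum_j\bigl(V_j(r_j)\cdot q\bigr)u_j(r).\tag{6}
$$

For $q\in P$ near $p^0$ and $r$ near $r^0$, we have $q[r]\in P$ and $\Gamma(q[r])=r$. Hence $\Gamma$ is an open map, and a regular score is locally Lipschitz in $r$. The vectors $q[r]$, like the level set $\Gamma^{-1}(r)$, span the orthogonal complement of $V_1(r_1),\dots,V_k(r_k)$. In the analytic case the frames can be chosen analytic.

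Consequently, $i$ and $l$ are aligned at $r$ exactly when

$$
Z_{il}(r):=V_1(r_1)\wedge\dots\wedge V_k(r_k)\wedge V_i'(r_i)\wedge V_l'(r_l)=0.
$$

### B.2. Proof of Proposition 1

Write $W=W_J(O)$ and fix $p\in O$. The vectors $V_j(\Gamma_j(p))$, $j\in J$, are independent and orthogonal to $p$. Other members of $W$ are not orthogonal to $p$, by (2). So $\dim W\ge|J|+1$.

Suppose (1) holds, and let $x$ be the vector of ratios at $p$. Every $q\in O$ orthogonal to all the vectors $a_m-x_mb$ has $\Gamma_J(q)=\Gamma_J(p)$. Hence each $V_j(\Gamma_j(p))$ lies in the span of those vectors, and $W\subseteq\operatorname{span}\{b,a_1,\dots,a_{|J|}\}$.

Conversely, suppose $\dim W=|J|+1$. Let $\pi$ be the orthogonal projection onto $W$. The positive multiples of $\pi(O)$ form an open convex cone that omits the origin. So some $b\in W$ has $b\cdot p>0$ on $O$. Extend $b$ to a basis $b,a_1,\dots,a_{|J|}$ of $W$, and let $\rho(p)$ be the vector of ratios.

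The vectors $V_j(\Gamma_j(p))$, $j\in J$, span the orthogonal complement of $\pi(p)$ in $W$. Therefore $\Gamma_J(q)=\Gamma_J(p)$ if and only if $\pi(q)$ is proportional to $\pi(p)$, that is, $\rho(q)=\rho(p)$. Both $\rho$ and $\Gamma_J$ are continuous and open, so the resulting link is a homeomorphism. ∎

### B.3. The Coefficients of a Score

Let $S$ be regular and consistent, and work on a box carrying a frame. Wherever $\partial_iS(r)$ exists, consistency makes it orthogonal to $\Gamma^{-1}(r)$. Thus (3) holds with the bounded coefficients $h_{ij}=\partial_iS\cdot u_j$. They are defined almost everywhere on *every* line parallel to the $i$th axis.

**Lemma 2.** *Equation (4) holds for almost every $r$. Suppose that, in every frame, $h_{il}=0$ almost everywhere whenever $i$ and $l$ lie in different cells of $\mathcal I$. Then $S$ is a sum of consistent scores for the cells.*

*Proof.* For every compactly supported Lipschitz map $\varphi$ into $\mathbb R^\Omega$, mollification and integration by parts give

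$$
\int\partial_iS\cdot\partial_l\varphi=\int\partial_lS\cdot\partial_i\varphi.\tag{7}
$$

Take $\varphi=\chi(r)\,q[r]$, with $\chi$ a smooth test function. Since $V_j\cdot q[r]=0$, we have $V_j\cdot\partial_lq[r]=-\delta_{jl}V_l'\cdot q[r]$. By (3), equation (7) becomes

$$\int\chi\, h_{il}\,V_l'\cdot q[r]=\int\chi\, h_{li}\,V_i'\cdot q[r].$$

Letting $q$ run through a basis proves (4).

For the second claim, let $i,m$ lie in a cell $I$ and let $l$ lie in another cell $I'$. Take $\varphi=\chi u_m$. Then

$$
\partial_iS\cdot\partial_l\varphi=\sum_{j\in I}h_{ij}\,\partial_l(V_j\cdot\varphi)=h_{im}\,\partial_l\chi,\qquad
\partial_lS\cdot\partial_i\varphi=\sum_{j\in I'}h_{lj}\,\partial_i(V_j\cdot\varphi)=0.
$$

By (7), $h_{im}$ does not depend on $r_l$. So $\partial_iS$ depends only on $r_I$, and $S=\sum_IS_I(r_I)$ on the box.

The local summands are unique up to constants. Since $P$ is convex, the constants can be chosen so that the local functions $S_I\circ\Gamma_I$ fit together on $P$ and sum to $S\circ\Gamma$. Each resulting function is locally constant on the level sets of $\Gamma_I$, which are convex. Hence it is globally a function of $\Gamma_I$.

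Finally, compare $\Gamma(p)$ with a nearby report that differs only in the coordinates in $I$. This shows that $G_I(p)=S_I(\Gamma_I(p))\cdot p$ is locally the minimum of the linear functions $S_I(\Gamma_I(q))$. So $G_I$ is concave on $P$, with these functions as supports. This is consistency of $S_I$. ∎

**Lemma 3.** *If $i\ne l$ and $h_{il}$ is not almost everywhere zero, then $i$ and $l$ are aligned almost everywhere on some box.*

*Proof.* Let $\{i,l\}=\{1,2\}$. By (4), the sets $\{h_{12}\ne0\}$ and $\{h_{21}\ne0\}$ agree up to a null set, and $Z_{12}=0$ almost everywhere on them. Put

$$\xi_1=V_1\wedge V_1',\qquad \xi_2=V_2\wedge V_2',\qquad \xi_j=V_j\quad(j\ge3),$$

so that $Z_{12}(r)=\pm\,\xi_1(r_1)\wedge\dots\wedge\xi_k(r_k)$.

*Step 1. A continuity property.* For every measurable $A$, the integral $\int_Ah_{21}\,dr_2$ is continuous in the remaining coordinates $r_{-2}$. Indeed, as $r_{-2}$ converges, the functions $r_2\mapsto S(r)$ converge uniformly with a common Lipschitz constant. Their derivatives thus converge weak-star in $L^\infty$, while $u_1$ converges uniformly. The same holds with the indices exchanged.

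*Step 2. Choosing a box.* Call a box *active* if $h_{21}$ is not almost everywhere zero on it. For a box $\prod_jL_j$, let $\Lambda_j$ be the smallest subspace containing $\xi_j(t)$ for almost every $t\in L_j$. Choose an active box that minimizes $\sum_j\dim\Lambda_j$. Every active sub-box then has the same spaces $\Lambda_j$. Define

$$
\Lambda'=\{\lambda:\lambda_1\wedge\lambda\wedge\lambda_3\wedge\dots\wedge\lambda_k=0\text{ for all }\lambda_j\in\Lambda_j\},\qquad E=\{t\in L_2:\xi_2(t)\notin\Lambda'\}.
$$

*Step 3. On this box, $h_{21}=0$ almost everywhere on $\{r_2\in E\}$.* Suppose not. For some $r_{-2}$, the function $h_{21}$ then has a constant strict sign on a set $A\subseteq E$ of positive measure. Let $\Lambda$ be a subspace of least dimension such that $A'=\{t\in A:\xi_2(t)\in\Lambda\}$ has positive measure.

By Step 1, $\int_{A'}h_{21}\,dr_2\ne0$ throughout some sub-box $B$ of values of $r_{-2}$. In particular, $B\times L_2$ is active. For almost every $r_{-2}\in B$, the subspace

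$$\{\lambda\in\Lambda:\xi_1(r_1)\wedge\lambda\wedge\xi_3(r_3)\wedge\dots\wedge\xi_k(r_k)=0\}$$

contains $\xi_2(t)$ for a set of $t\in A'$ of positive measure. By minimality it equals $\Lambda$. Applying Fubini's theorem and multilinearity one variable at a time gives $\Lambda\subseteq\Lambda'$. This contradicts $A'\subseteq E$.

*Step 4. Conclusion.* By Step 3, $h_{12}$ also vanishes almost everywhere on $\{r_2\in E\}$. The box is active, so $\int_Ah_{12}\,dr_1\ne0$ for some $A\subseteq L_1$ and some $r_{-1}$. By Step 1 this persists on a sub-box $B'$ of values of $r_{-1}$. The $r_2$-side of $B'$ must then meet $E$ in a null set. Hence $Z_{12}=0$ almost everywhere on $L_1\times B'$. ∎

### B.4. Proof of Theorem 3

Let $\{i,l\}=\{1,2\}$, and shrink the box $\prod_jL_j$ around a point $r^0=\Gamma(p^0)$. Since $Z_{12}$ is continuous in $r'=(r_3,\dots,r_k)$, for *every* $r'$ alignment holds at almost every $(r_1,r_2)$.

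Fix $r'$. Let $O$ be the set of $p\in P$ with $\Gamma(p)\in L_1\times L_2\times\{r'\}$. It is convex and open in its affine hull. With $\bar r=(r_1^0,r_2^0,r')$, let $T$ be the plane through $p^0[\bar r]$ with directions $u_1(\bar r)$ and $u_2(\bar r)$.

If the box is small, then for each $(s,t)\in L_1\times L_2$ the equations $V_1(s)\cdot x=V_2(t)\cdot x=0$ have a unique solution $x\in T$. It lies in $O$ and is Lipschitz in $(s,t)$. This defines a locally Lipschitz retraction $f:O\to T\cap O$ with $\Gamma\circ f=\Gamma$.

*Step 1. Segments ending in $T$.* Suppose alignment holds at $\Gamma(p)$, and put $x=f(p)$. Then $\kappa=w_j(x)/w_j(p)$ is the same for $j=1,2$. Differentiating $V_j(\Gamma_j(p))\cdot f(p)=0$ gives $V_j\cdot Df(p)e=\kappa\,V_j\cdot e$. For $z\in T\cap O$ we have $V_j\cdot(z-p)=V_j\cdot(z-x)$, so

$$
Df(p)(z-p)=\kappa\,(z-f(p)).\tag{8}
$$

The points of $O$ at which alignment fails form a null set, because $(\Gamma_1,\Gamma_2)$ has a Lipschitz inverse on each plane parallel to $T$. So for fixed $z$ and almost every $q$, equation (8) holds at almost every point of $[q,z]$.

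On such a segment, $y(\theta)=f(q+\theta(z-q))-z$ satisfies $y'=-\kappa y/(1-\theta)$ almost everywhere, with $\kappa$ bounded. Thus $y(\theta)$ is a multiple of $y(0)$. By continuity, for all $q\in O$, $z\in T\cap O$ and $p\in[q,z]$, the points $f(q),f(p),z$ are collinear.

*Step 2. All segments.* Take $q,q'\in O$. If $f(q)=f(q')$, then $f$ is constant on $[q,q']$ by Axiom 1. Otherwise, choose $z\in T\cap O$ on the line through $f(q)$ and $f(q')$, just beyond $f(q')$. By Step 1 and continuity, some $\tilde q\in(q,z)$ has $f(\tilde q)=f(q')$.

Let $p\in[q,q']$. In the triangle with vertices $q,q',z$, the segment $[p,z]$ meets $[\tilde q,q']$, on which $f$ equals $f(q')$. By Step 1, $f(p)$ lies on the line through $z$ and $f(q')$.

One of $\Gamma_1,\Gamma_2$ differs at $q$ and $q'$, and by (2) it is strictly monotone between them. So $f$ is injective on $[q,q']$ and maps $(q,q')$ onto $(f(q),f(q'))$.

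*Step 3. The Fundamental Theorem.* Theorem A gives $f=n/d$, where $n$ takes values in the three-dimensional linear span of $T$. For $j\in\{1,2\}$ and $t\in L_j$, the affine functions $V_j(t)\cdot p$ and $V_j(t)\cdot n(p)$ vanish on the same hyperplane section of $O$. Hence they are proportional on $O$.

Let $M$ be the span of $V_1(L_1)\cup V_2(L_2)$. We have shown that the restriction of $M$ to $O$ has dimension at most three. The vectors orthogonal to $O$ are spanned by $V_3(r_3),\dots,V_k(r_k)$. Therefore, for every $r'$,

$$
\dim\bigl(M+\operatorname{span}\{V_3(r_3),\dots,V_k(r_k)\}\bigr)\le k+1.
$$

*Step 4. The other statistics.* Apply Theorem B in $\mathbb R^\Omega/M$ to the sets $V_j(L_j)$, $j\ge3$. It yields $N\subseteq\{3,\dots,k\}$ with

$$
\dim\Bigl(M+\operatorname{span}\bigcup_{j\in N}V_j(L_j)\Bigr)+(k-2-|N|)\le k+1.
$$

For $J=N\cup\{1,2\}$, the vectors $V_j(t)$ with $j\in J$ and $t\in L_j$ thus span at most $|J|+1$ dimensions. By Proposition 1, $J$ is projective on the open convex set $\{p:\Gamma_j(p)\in L_j\text{ for all }j\in J\}$. ∎

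### B.5. Proof of Theorem 1

Suppose (b) holds, and let $i$ and $l$ lie in different cells. By Lemma 3 and Theorem 3, $h_{il}=0$ almost everywhere. Lemma 2 gives (a) and the consistency of the summands.

Now suppose a locally projective $J$ is not contained in a cell. By Proposition 1 there is a box $B=\prod_jL_j\subseteq R$ such that $J$ is projective on all of

$$O=\{p\in P:\Gamma_j(p)\in L_j\text{ for all }j\in J\}.$$

Let $b,a_1,\dots,a_{|J|}$ and $\rho$ be as in the proof of that proposition.

*Step 1. A separable score.* Put $S_j(r_j)=-\int_{t_j}^{r_j}V_j(t)\,dt$ for a fixed $t_j\in L_j$. This score is regular, and by (2) it is strictly consistent for $\Gamma_j$. The concave function $G_j(p)=S_j(\Gamma_j(p))\cdot p$ has a locally Lipschitz derivative, and almost everywhere

$$D^2G_j(p)(e,e)=-(V_j\cdot e)^2/w_j(p).$$

*Step 2. A perturbation.* Choose a nonzero smooth $\Phi$ with compact support in $\rho(O)$. Put $g(p)=(b\cdot p)\,\Phi(\rho(p))$ on $O$ and $g=0$ elsewhere. This function is smooth on $P$. At $p\in O$, with $x=\rho(p)$ and $c_m=a_m-x_mb$, its tangent affine function is

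$$
S^\Phi=\Phi(x)\,b+\sum_m\partial_m\Phi(x)\,c_m.
$$

Setting $S^\Phi=0$ outside $O$, we obtain a function of $\Gamma_J(p)$ alone. Moreover,

$$
D^2g(p)(e,e)=\frac1{b\cdot p}\sum_{m,m'}\partial_m\partial_{m'}\Phi(x)\,(c_m\cdot e)(c_{m'}\cdot e).
$$

On the support of $g$, the point $x$ stays in a compact set. There each $c_m$ is a combination of the $V_j(\Gamma_j(p))$, $j\in J$, with bounded coefficients. Also $w_j(p)\le C\,b\cdot p$ for $j\in J$ and some constant $C$, since $V_j'\in W_J(O)$.

Hence, for small $\varepsilon>0$, the function $\sum_jG_j+\varepsilon g$ has nonpositive second derivative almost everywhere. Its derivative is locally Lipschitz, so it is concave. Thus $\sum_jS_j+\varepsilon S^\Phi$ is consistent, and

$$S=2\sum_jS_j+\varepsilon S^\Phi$$

is regular and strictly consistent.

*Step 3. Nonseparability.* Choose a cell $I$ and indices $i\in J\cap I$ and $l\in J\setminus I$. If $S$ were separable over $\mathcal I$, then for all $r,r^*\in B$,

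$$S^\Phi(r)=S^\Phi(r_I,r^*_{-I})+S^\Phi(r^*_I,r_{-I})-S^\Phi(r^*).$$

Take $r_i^*$ and $r_l^*$ close to endpoints of $L_i$ and $L_l$. Since $\Phi$ has compact support, the right side vanishes for every $r$. This contradicts $\Phi\ne0$. ∎

### B.6. Proof of Theorem 2 and Corollary 1

An analytic curve that lies in a subspace on one interval lies in it throughout. So $W_J(O)=W_J(P)=:W_J$ for every $O$, and locally projective sets are projective on $P$. If two projective sets $J$ and $J'$ overlap, Proposition 1 gives

$$
\dim W_{J\cup J'}\le\dim W_J+\dim W_{J'}-\dim W_{J\cap J'}\le|J\cup J'|+1.
$$

Their union is projective. The maximal projective sets are therefore disjoint.

Let $S$ be continuous and consistent. The concave function $G(p)=S(\Gamma(p))\cdot p$ has continuously varying supports, so it is continuously differentiable. Differentiating $G(q[r])=S(r)\cdot q[r]$ shows that $\partial_iS\cdot q[r]=0$ in the sense of distributions. By (6), equation (3) holds with the distributions $h_{ij}=\partial_iS\cdot u_j$. The frames are smooth, so the proof of Lemma 2 applies with integrals read as distributional pairings.

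Let $i$ and $l$ lie in different cells of $\mathcal I^*$. By Theorem 3, the analytic function $Z_{il}$ does not vanish identically on any box. Near a point where $Z_{il}\ne0$, some smooth combination of the vectors $q[r]$ has inner product one with $V_l'$ and zero with $V_i'$. So (4) gives $h_{il}=0$ there.

Now $h_{il}=\partial_iH$ for the continuous function

$$
H(r)=S(r)\cdot u_l(r)-\int_{r_i^0}^{r_i}(S\cdot\partial_iu_l)(t,r_{-i})\,dt.
$$

On a dense set of lines parallel to the $i$th axis, $Z_{il}$ has only isolated zeros. On each such line $H$ is constant between the zeros, and hence constant. By continuity $H$ does not depend on $r_i$, so $h_{il}=0$ everywhere. Lemma 2 gives the decomposition. Theorem 1 rules out a finer partition. This proves Theorem 2.

For Corollary 1, disjointness follows from the same dimension count. The ratio form follows as in Proposition 1, since the interiority assumption makes the image cone open.

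Fix a report $r^0$ and $F\in\mathcal P$. Choose finitely many members of $\mathcal P$, including $F$, with two properties. First, the origin is interior to the convex hull of their vectors $(V_j(r_j^0,\cdot))_j$. Second, for every $J$, the restriction of $W_J$ to them has dimension at least $\min\{\dim W_J,|J|+2\}$.

Treat these members as the outcomes. Some mixture with positive weights has report $r^0$. Near it Axioms 1–3 hold, and $\Gamma$ is analytic by the implicit function theorem. By the second property, the projective sets are exactly those with $\dim W_J=|J|+1$. Theorem 2 makes $S(\cdot,F)$ separable over the stated partition near $r^0$. A function that is locally separable on a box is separable on it. ∎

## Appendix C: Proofs of Propositions 2 and 3

*Proof of Proposition 2.* Axioms 1 and 2 follow from the defining equation. Up to scale, the identification vector is $v_\tau(t)=\tau(Y-t)_+-(1-\tau)(t-Y)_+$.

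For levels $\tau_1<\tau_2$, every report has $r_1<r_2$. Suppose $v_{\tau_1}(r_1)$ and $v_{\tau_2}(r_2)$ were proportional. Both are positive at $y_n$, so they have the same signs, and no outcome lies in $[r_1,r_2]$. At least two outcomes lie on one side of this interval. There both vectors are affine in $Y$, so proportionality forces $r_1=r_2$, a contradiction. This verifies Axiom 3.

For $t\in(y_1,y_2)$,

$$v_\tau(t)=\tau(Y-t)+(1-2\tau)(y_1-t)\mathbf 1_{\{Y=y_1\}}\in\operatorname{span}\{\mathbf 1,\,Y,\,\mathbf 1_{\{Y=y_1\}}\}.$$

Both expectiles lie in $(y_1,y_2)$ when $p$ is concentrated near $y_1$. So the pair is locally projective, and Theorem 1 supplies the score.

For $t\in(y_m,y_{m+1})$, we have $v_\tau'(t)=-\tau\mathbf 1-(1-2\tau)\mathbf 1_{\{Y\le y_m\}}$. Over two levels and all $m$, these vectors span $\mathbb R^n$. Since $n\ge4$, the pair is not projective on $P$. ∎

*Proof of Proposition 3.* Up to scale, $V_j(t)=e_j-te_3-t^2e_4$. The axioms and analyticity are immediate. Over any two intervals these vectors span $\mathbb R^4$, so the pair is not locally projective.

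The difference $\Gamma_1(p)-\Gamma_2(p)$ has the sign of $p_1-p_2$. Hence the score

$$S^0(r)=\operatorname{sign}(r_2-r_1)\,(e_1-e_2)$$

has expectation $-|p_1-p_2|$ at the true report, which is the least possible. Adding a strictly consistent separable score gives a strictly consistent score. It is not separable, because

$$S^0(1,2)-S^0(1,4)-S^0(3,2)+S^0(3,4)=2(e_1-e_2)\ne0.\qquad∎$$
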